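\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Multi-peak solitons and their bound states in an erbium-doped fiber system with arbitrary Kerr nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider steady waves on a plane-wave background of the nonlinear Schr\"odinger and Maxwell-Bloch equations with an arbitrary Kerr coefficient $g$. The solitons known on this background require the integrable value $g=1$. We prove that multi-peak solitons exist for every real $g$. For every $g\neq1$ we also obtain infinitely many $N$-pulse bound states for each $N\ge2$, together with periodic and chaotic pulse trains. Explicit existence conditions are derived for short pulses and for weak doping, where the condition is necessary and sufficient if $g\geq0$. The symmetric, exponentially localized solitons of the integrable model are shown to survive a small change of $g$.
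\end{abstract}

\maketitle

\section{INTRODUCTION}

Coherent pulses in an erbium-doped fiber are modeled by the nonlinear Schr\"odinger equation coupled to the Maxwell-Bloch equations (NLS-MB). The integrable form of this model has bright solitons \cite{MM,KS} and rogue waves \cite{He}. Ren, Yang, Liu, and Yang \cite{Ren} found that its plane waves also carry multi-peak, antidark, and W-shaped solitons and periodic waves, all contained in one exact solution. Later work added a general complex eigenvalue and collisions \cite{Duan}, integrable higher-order terms \cite{Wang,Ren2}, and the inverse scattering transform on a nonzero background for the dispersionless model \cite{Bio}.

However, these results depend on integrability. For the NLS-MB system, integrability means that the fundamental NLS soliton is exactly a $2\pi$ pulse for the dopant \cite{MM,Nak}. This ties the Kerr coefficient to the dispersion and the dipole moment, and a given fiber has no reason to obey such a relation. Without it, a solitary wave on zero background has been studied by a variational approximation and by simulation \cite{Cae}. To our knowledge, it has remained open whether the waves of Ref.~\cite{Ren} exist off the integrable value. On the other hand, nonintegrable equations can have more solitons than integrable ones. A transverse homoclinic orbit to a saddle-focus produces infinitely many multi-pulse orbits \cite{Dev,BS,Har}, a mechanism known in optics from the NLS equation with quartic dispersion \cite{PA,Ban}.

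In this letter, we remove the integrability condition. We prove that multi-peak solitons exist for every value and either sign of the Kerr coefficient. In particular, every nonintegrable value admits bound states with any number of pulses, at any resonance frequency and any doping level.

\section{NLS-MB system with arbitrary Kerr coefficient and its nonlinear waves}

After rescaling, a fiber with nonzero dispersion is described by
\begin{equation}\label{pde}
E_z=i\left(\tfrac12E_{tt}+g|E|^2E\right)+2P,\qquad
P_t=2i\omega P+2E\eta,\qquad
\eta_t=-(EP^*+PE^*).
\end{equation}
Here $E$ is the field envelope, $P$ the polarization, $\eta$ the inversion, and $\omega$ the frequency of the resonance. The real constant $g$ cannot be scaled out. For a focusing host, $g>0$ corresponds to anomalous and $g<0$ to normal dispersion. The system of Ref.~\cite{Ren} has $g=1$. The plane waves are
\begin{equation}\label{pw}
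E=ae^{i\theta},\quad P=ikE,\quad \eta=kd,\qquad
\theta=qt+(ga^2+2k-q^2/2)z,\quad d=\omega-q/2,
\end{equation}
with $a>0$ and $k\ne0$. For a steady wave we put $E=u(\xi)e^{i\theta}$, $P=ikw(\xi)e^{i\theta}$, $\eta=kn(\xi)$, where $\xi=t+Vz$. Then
\begin{equation}\label{ode}
u''+2i\kappa u'+2g(|u|^2-a^2)u=4k(u-w),\qquad \bm S'=2\bm h\times\bm S,
\end{equation}
where $\bm S=(\Rea w,\Ima w,n)$ and $\bm h=(\Rea u,\Ima u,d)$. We use the notation
\[
\kappa=q+V,\qquad c=\kappa-d,\qquad \Omega=\sqrt{a^2+d^2}=|\bm S|.
\]
Thus $2\Omega$ is the Rabi frequency of the background, and $|k|\Omega=(|P|^2+\eta^2)^{1/2}$ measures the doping.

By a \emph{soliton} we mean a nonconstant solution of Eq.~(\ref{ode}) that tends exponentially to $u=w=a$, $n=d$ as $\xi\to\pm\infty$, up to a constant phase at each end. We say that a soliton generates \emph{complexes} if, for the same parameters, the following waves also exist. For each $N\ge2$ there are infinitely many solitons made of $N$ well-separated near-copies of it. There are also infinitely many pulse trains with periodic intensity, and chaotic trains coded by arbitrary symbol sequences.

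Table~\ref{tab} lists the waves that we obtain. The precise statements are as follows, and (D) is the main one.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
Nonlinear wave type & Kerr coefficient & Existence condition\\
\hline
Multi-peak soliton and complexes & $0<|g-1|\ll1$ & $4k>(\kappa+d)^2$, $\kappa\ne d$\\
\hline
Antidark and W-shaped solitons & $|g-1|\ll1$ & $4k>(\kappa+d)^2+4a^2$, $\kappa=d$\\
\hline
Multi-peak soliton & every $g$ & $d^2>(g-1)a^2$, $k>0$ small\\
\hline
Short pulse and complexes & $g>0$ & $0<\Pi<a^2/\Omega^2$, $\kappa\ne0$, $\Omega$ small\\
\hline
Complexes & every $g\neq1$ & an open set of $(a,d,k,\kappa)$\\
\hline
\end{tabular}
\caption{Waves of the nonintegrable NLS-MB system. The quantity $\Pi$ is defined in Eq.~(\ref{Pi}).}\label{tab}
\end{table}

\medskip
\noindent\textbf{(A)} \emph{Let $4k=4b^2+(\kappa+d)^2$ with $b>0$, and let $c\ne0$ or $b>a$. The two symmetric solitons of the integrable system, with central amplitudes $|a\pm2b|$, continue to all $g$ near $1$. If $c\neq0$, the higher one generates complexes for all $g\ne1$ near $1$.}

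\medskip
\noindent\textbf{(B)} \emph{Fix any real $g$, and fix $a,d$ with $d^2>(g-1)a^2$. Choose $\kappa_0=\pm\sqrt{d^2-(g-1)a^2}$ with $c_0=\kappa_0-d\ne0$, and choose $\tau\in(-1,1)$. For all small $k>0$, let $\kappa$ be the root of $\kappa^2=\kappa_0^2+2c_0\tau\sqrt k$ near $\kappa_0$. Then there are two multi-peak solitons,}
\begin{equation}\label{weak}
|E|=a\pm2\gamma\sqrt k\,\sech(\gamma\beta\sqrt k\,\xi)\cos[(2\Omega+\tau\beta\sqrt k)\xi]+O(k)
\end{equation}
\emph{uniformly in $\xi$, where $\gamma=\sqrt{1-\tau^2}$ and $\beta=c_0/\Omega$. Conversely, let $g\ge0$. There is no soliton of any velocity if $k<0$, or if $d^2<(g-1)a^2$ and $k>0$ is small.}

\medskip
\noindent\textbf{(C)} \emph{Fix $g>0$, $\alpha\in(0,\pi)$, and $k,\kappa$ with $B^2=4k-\kappa^2>0$. Put $a=\Omega\sin\alpha$, $d=\Omega\cos\alpha$, and}
\begin{equation}\label{Pi}
\Pi=\sin^2\frac{\pi}{\sqrt g}\;\sech^2\frac{\pi\kappa}{2B}.
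\end{equation}
\emph{If $\sin^2\alpha>\Pi$, then for all small $\Omega>0$ there are two solitons with $|E|=Bg^{-1/2}\sech B\xi+O(\Omega)$. They generate complexes if $\Pi\ne0$ and $\kappa\ne0$.}

\medskip
\noindent\textbf{(D)} \emph{For every real $g\ne1$ there is a nonempty open set of $(a,d,k,\kappa)$ on which a soliton exists and generates complexes. Such parameters can be found for any prescribed $\omega$ and any prescribed doping $|k|\Omega>0$.}

\medskip
Equation~(\ref{ode}) keeps its form when $u,w,n,a,d,\kappa,\xi^{-1}$ are multiplied by a positive number and $k$ by its square. The doping is then multiplied by its cube. Also, $\omega$ enters only through $d$, which can be set by choosing $q$. Hence the second sentence of (D) follows from the first. For a given fiber, the same scaling turns (B) into a statement about intense backgrounds and (C) into one about short pulses.

\medskip
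\emph{Phase space.} All four results come from one dynamical system. Let $p=u'+i\kappa u$ be conjugate to $u$, and let the sphere carry the Poisson structure for which $\bm S'=(2k)^{-1}\nabla_{\bm S}H\times\bm S$. Then Eq.~(\ref{ode}) is Hamiltonian, with
\[
H=\tfrac12|u'|^2+\tfrac g2(|u|^2-a^2)^2-2k|u|^2+4k[\Rea(u^*w)+dn].
\]
The common phase rotation of $u$ and $w$ is generated by the integral $J=\Ima(u^*p)+2kn$. We fix $J$ at its background value $\kappa a^2+2kd$, discard any fixed points of the rotation, and take the quotient. This gives an analytic Hamiltonian system on a four-dimensional manifold $\mathcal M$, in which the plane wave is an equilibrium $O$. Solitons are the orbits that tend exponentially to $O$ in both directions.

Where $u\ne0$, write $r=|u|$ and $\vartheta=(\arg u)'$, and measure the phase of $w$ from that of $u$. The reduced equations are
\begin{equation}\label{red}
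\begin{aligned}
r''&=r\vartheta^2+2\kappa r\vartheta-2g(r^2-a^2)r+4k(r-S_1),\\
\bm S'&=2\,(r,\,0,\,d-\vartheta/2)\times\bm S,\qquad
\vartheta=[\kappa(a^2-r^2)-2k(n-d)]/r^2.
\end{aligned}
\end{equation}
Linearization at $O$, with $\rho=r-a$ and $\tilde n=n-d$, gives
\begin{equation}\label{lin}
\begin{pmatrix}\rho\\ \tilde n\end{pmatrix}''=A\begin{pmatrix}\rho\\ \tilde n\end{pmatrix},\qquad
A=4\begin{pmatrix}k-\kappa^2-ga^2&-kc/a\\ ac&k-\Omega^2\end{pmatrix}.
\end{equation}
The eigenvalues at $O$ are therefore $\pm2\sqrt\Lambda$, where
\begin{equation}\label{char}
(\Lambda+\kappa^2+ga^2-k)(\Lambda+\Omega^2-k)+kc^2=0.
\end{equation}
The point $O$ is a saddle-focus, with eigenvalues $\pm\zeta\pm i\sigma$ and $\zeta\sigma\ne0$, exactly when
\begin{equation}\label{sf}
(\kappa^2+ga^2-\Omega^2)^2<4kc^2.
\end{equation}

The system is reversible under $\mathcal R:(u,u',w,n)\mapsto(u^*,-u'^*,w^*,n)$. In the variables of Eq.~(\ref{red}), $\Fix\mathcal R=\{r'=S_2=0\}$. Let $W^u$ and $W^s=\mathcal RW^u$ be the unstable and stable manifolds of $O$. A homoclinic orbit is called \emph{transverse} if their tangent planes along it share only the direction of the flow. We shall use two facts.

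(F1) An orbit of $W^u$ that meets $\Fix\mathcal R$ is a symmetric homoclinic orbit. If $W^u$ meets $\Fix\mathcal R$ transversally, this orbit persists under small reversible perturbations, by the implicit function theorem. Transversality of the orbit is also an open condition. A symmetric transverse orbit always satisfies the hypothesis. Indeed, a vector tangent to $W^u$ and fixed by $\mathcal R$ is also tangent to $W^s$, so it is a multiple of the flow vector, which $\mathcal R$ reverses.

(F2) Consider a symmetric transverse homoclinic orbit to a saddle-focus of an analytic reversible Hamiltonian system with two degrees of freedom. Each tubular neighborhood of it contains infinitely many $N$-pulse homoclinic orbits for every $N\ge2$ \cite{BS,Har}. For every $m\ge2$, the return map in its energy level has a compact invariant set conjugate to the full shift on $m$ symbols \cite{Dev}. Such an orbit therefore generates complexes.

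\medskip
\emph{Near the integrable value.} We first write the known solitons \cite{Ren,Duan} in a convenient form. Let $g=1$, and take $b$ as in (A). By Eq.~(\ref{char}), the eigenvalues at $O$ are $\pm\zeta\pm i\sigma$ with
\[
\zeta^2-\sigma^2=4b^2-4a^2-c^2,\qquad \zeta\sigma=2bc,\qquad\zeta>0.
\]
Hence $(4b^2-\zeta^2)(4b^2+\sigma^2)=16a^2b^2$, and $\varepsilon=4ab/(4b^2+\sigma^2)$ lies in $(0,1)$. For any phase $\varphi$, set $\psi=\sigma\xi+\varphi$ and
\begin{equation}\label{exact}
u=a+\frac GD,\qquad D=\cosh\zeta\xi-\varepsilon\cos\psi,\qquad
G=2b(\cos\psi-\varepsilon\cosh\zeta\xi)+i(\sigma\varepsilon\sinh\zeta\xi-\zeta\sin\psi).
\end{equation}
The parameters of Ref.~\cite{Ren} are recovered for $V=d$, when $c=q$ and $k=b^2+\omega^2$.

To verify this solution, note that $G'=-icG-2aD'$, $D''=4b^2D+2a\Rea G$, and $|G|^2+D'^2=4b^2D^2$. So $v=G/D$ and $F=D'/D$ obey
\begin{equation}\label{vF}
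v'=-(ic+F)v-2aF,\qquad F'=|u|^2-a^2,\qquad |v|^2+F^2=4b^2.
\end{equation}
Regard vectors as imaginary quaternions, and put $\bm S_0=(a,0,d)$ and $Q=\kappa+d+(-\Ima v,\Rea v,F)$. Then $|Q|^2=4k$, and Eq.~(\ref{vF}) gives $Q'=\bm hQ-Q\bm S_0$. Hence $\bm S=Q\bm S_0Q^{-1}$ solves the Bloch equation. Its transverse part is
\[
w=a+[(\kappa+d+iF)(dv+iaF)-av\Rea v]/(2k).
\]
With this $w$, both sides of the first equation in (\ref{ode}) equal $[i(\kappa+d)-F]v'+F'v$. As $\xi\to\pm\infty$, the solution tends exponentially to an equilibrium with $|u|=a$, and so to $O$.

The reversor acts on the family (\ref{exact}) by $(\xi,\varphi)\mapsto(-\xi,-\varphi)$. The members $\varphi=0,\pi$ are thus symmetric, with $u(0)=a\pm2b$. For $c=0$ they are a W-shaped and an antidark soliton, respectively. Along these two orbits the tangent vectors $\partial_\xi$ and $\partial_\varphi$ are independent. For $\sigma\ne0$ this follows from the tail
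\[
|u|^2-a^2=(\ln D)''=-2\varepsilon\Rea[(\zeta-i\sigma)^2e^{-\zeta\xi+i\psi}]+O(e^{-2\zeta\xi}).
\]
For $\sigma=0$, we have $\Ima(u^*u')=-a\zeta F\sin\varphi/D$. There $\partial_\varphi$ changes $\Ima(u^*u')$ but not $|u|^2$, while $\partial_\xi$ does the opposite. So in both cases the family parametrizes $W^u=W^s$ near the orbit. At $\xi=0$ its tangent plane is reversed by $\mathcal R$, and is therefore transverse to $\Fix\mathcal R$. By (F1), both solitons persist for $g$ near $1$.

At $g=1$ these orbits are not transverse. To see how $W^u$ and $W^s$ split, we apply Melnikov's method \cite{Mel}. Neither $O$ nor the symplectic form $\varpi$ depends on $g$, and $\partial_gH=\frac12(|u|^2-a^2)^2$. Let $\chi^{u,s}$ be the $g$-derivatives of orbits on $W^{u,s}$ at $g=1$. The linearized equations give $\varpi(\chi^{u,s},\partial_\varphi)'=\partial_\varphi\partial_gH$. Integration over the two half-lines yields
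\[
\varpi(\chi^u-\chi^s,\partial_\varphi)\big|_{\xi=0}=L'(\varphi),\qquad
L(\varphi)=\frac12\int_{-\infty}^\infty[(\ln D)'']^2\,d\xi.
\]
On a two-dimensional section of the energy level, $\varpi$ is an area form. The gap between $W^u$ and $W^s$ is therefore a nonzero multiple of $(g-1)[L'(\varphi)+O(g-1)]$, with the error estimate valid in $C^1$.

The sign of $L''(0)$ can be found for all parameters at once. Expand
\[
\ln D=\ln\cosh\zeta\xi-\sum_{l\ge1}\frac{\varepsilon^l}{l}\sech^l\zeta\xi\,\cos^l\psi,
\qquad \cos^l\psi=\sum_mC_{lm}e^{im\psi},\quad C_{lm}\ge0.
\]
The Fourier transform $\Phi_l(y)$ of $\sech^l\zeta\xi$ is positive, since it is a repeated convolution of hyperbolic secants. The transform of $(\ln D)''$ is $\sum_mf_m(y)e^{im\varphi}$, where
\[
f_m(y)=\delta_{m0}\,\zeta^2\Phi_2(y)+y^2\sum_{l\ge1}\frac{\varepsilon^l}{l}C_{lm}\Phi_l(y-m\sigma)>0\qquad(y\neq0).
\]
Because $\varepsilon<1$, these series may be differentiated term by term. Parseval's identity gives
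\begin{equation}
L'(0)=0,\qquad L''(0)=-\frac1{4\pi}\sum_{m,m'}(m-m')^2\int f_mf_{m'}\,dy<0.
\end{equation}
Thus the continuation of the orbit $\varphi=0$ is transverse for all $g\ne1$ near $1$. If $c\ne0$, then $O$ is a saddle-focus and (F2) applies. This proves (A).

\medskip
\emph{Weak doping.} Now let $g$ be arbitrary. Under the conditions of (B), put $\delta=\sqrt k$, $r=a+\delta x$, and $\bm\ell=(1,0,\kappa_0/a)$. Since $\kappa^2+ga^2=\Omega^2+2c_0\tau\delta$, Eq.~(\ref{red}) becomes
\begin{equation}\label{small}
\begin{aligned}
x''+4\Omega^2x&=\delta\,[-8c_0\tau x+C_0x^2-4\bm\ell\cdot(\bm S-\bm S_0)]+O(\delta^2),\\
\bm S'&=2\bm S_0\times\bm S+2\delta x\,\bm\ell\times\bm S+O(\delta^2),
\end{aligned}
\end{equation}
where the value of the constant $C_0$ will not matter. At $\delta=0$, the intensity modulation and the Bloch vector both oscillate at the Rabi frequency. Introduce $X=x-ix'/(2\Omega)$ and write
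\[
\bm S=\Rea Y\,(-d,0,a)+\Ima Y\,(0,-\Omega,0)+Z\,(a,0,d),\qquad |Y|^2+Z^2=1.
\]
The unperturbed flow multiplies $X$ and $Y$ by $e^{2i\Omega\xi}$. The component of $\bm\ell$ along $(-d,0,a)/\Omega$ is $\beta\neq0$.

A smooth change of variables that fixes $O$ and is $O(\delta)$-close to the identity replaces the terms of order $\delta$ by their averages over this rotation. In the rotating frame, with the slow time $T=\beta\delta\xi$, we obtain
\begin{equation}\label{avg}
X_T=2i\tau X+iY,\qquad Y_T=-iXZ,\qquad Z_T=\Ima(X^*Y),
\end{equation}
plus a remainder. The remainder vanishes at $O$. On bounded sets it is $O(\delta)$, together with its derivatives in $(X,Y,Z)$, uniformly in $T$. The equilibrium $(0,0,1)$ of Eq.~(\ref{avg}) is hyperbolic, with eigenvalues $\pm\gamma\pm i\tau$. Its stable and unstable manifolds coincide and are given by
\begin{equation}\label{hom}
X=2\gamma\sech(\gamma T)\,e^{i(\tau T+\varphi)},\qquad Y=(i\gamma\tanh\gamma T-\tau)X,\qquad Z=1-|X|^2/2.
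\end{equation}

We use the stable manifold theorem for such uniformly small time-dependent perturbations \cite{Hale}. It shows that compact pieces of the true $W^u$ are $O(\delta)$-close in $C^1$ to the surface (\ref{hom}). The corresponding orbits stay $O(\delta)$-close on the whole half-line. The surface meets $\Fix\mathcal R=\{\Ima X=\Ima Y=0\}$ at $T=0$, $\varphi=0,\pi$. There the Jacobian of $(\Ima X,\Ima Y)$ with respect to $(T,\varphi)$ has modulus $4\gamma^4\ne0$. As in (F1), both intersections persist and give symmetric solitons. This is the reversibility argument familiar from the $1{:}1$ resonance \cite{IP}. Returning to $r=a+\delta\Rea X$ in the original frame gives Eq.~(\ref{weak}). The number of peaks under the envelope grows like $k^{-1/2}$.

For the converse, no orbit can approach $O$ exponentially if both roots of Eq.~(\ref{char}) are real and nonpositive. Let $g\ge0$ and $k<0$. Then the roots are real and their sum is negative. Their product is at least
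\[
(\kappa^2-k)(d^2-k)+kc^2=(\kappa d-k)^2\geq0.
\]
Next let $m_0=(g-1)a^2-d^2>0$. The discriminant of Eq.~(\ref{char}) is $(\kappa^2+m_0)^2-4k(\kappa-d)^2$, which is positive for all $\kappa$ once $k>0$ is small. If also $k<\min(ga^2,\Omega^2)$, the sum of the roots is negative and their product is positive. This proves (B).

For $g>0$, the condition $d^2>(g-1)a^2$ reads $2\Omega>2\sqrt g\,a$. A weakly doped fiber with $k>0$ thus has solitons when the Rabi frequency lies above the modulation instability band of the host, and has none when it lies inside.

\medskip
\emph{Short pulses.} Under the conditions of (C), put $\bm S=\Omega\bm s$ with $|\bm s|=1$. Equation~(\ref{ode}) becomes
\begin{equation}\label{short}
u''+2i\kappa u'+2g(|u|^2-\Omega^2\sin^2\alpha)u=4k[u-\Omega(s_1+is_2)],\qquad
\bm s'=2(\Rea u,\Ima u,\Omega\cos\alpha)\times\bm s.
\end{equation}
We take the quotient by the phase rotation but do not fix $J$. The result is a five-dimensional reversible system that is smooth in $\Omega$, including at $\Omega=0$. It has the equilibrium $u=\Omega\sin\alpha$, $\bm s=(\sin\alpha,0,\cos\alpha)$, whose eigenvalues at $\Omega=0$ are $\pm B\pm i\kappa$ and $0$. Its two-dimensional strong stable and unstable manifolds depend smoothly on $\Omega$. For $\Omega>0$ they lie in $\mathcal M$, because $J$ is conserved, and there they coincide with $W^s$ and $W^u$.

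At $\Omega=0$, the field on these manifolds is the NLS soliton $u_0=Bg^{-1/2}\sech(B\xi)e^{-i\kappa\xi}$, and it rotates the Bloch sphere rigidly. On $W^u$ we have $s_3(-\infty)=\cos\alpha$, and the initial azimuth of $\bm s$ relative to $u_0$ is free. Let $\bm m$ be the value at $\xi=0$ of the solution that starts from $(0,0,1)$ at $\xi=-\infty$. Then $W^u$ cuts the section $r'=0$ through the pulse center in the circle $\bm m\cdot\bm s=\cos\alpha$. By reversibility, $W^s$ cuts it in the circle $\tilde{\bm m}\cdot\bm s=\cos\alpha$, where $\tilde{\bm m}=(m_1,-m_2,m_3)$.

The solution through $\tilde{\bm m}$ ends at $(0,0,1)$, and scalar products are conserved. So the solution through $\bm m$ ends with $s_3=\bm m\cdot\tilde{\bm m}=1-2m_2^2$. In other words, $m_2^2$ is the transition probability of a two-level atom in the pulse $u_0$. By the Rosen-Zener formula \cite{RZ}, a pulse with Rabi frequency $\Omega_0\sech B\xi$ and detuning $\kappa$ has transition probability $\sin^2(\pi\Omega_0/2B)\sech^2(\pi\kappa/2B)$. Here $\Omega_0=2B/\sqrt g$, so $m_2^2=\Pi$.

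On the first circle, $s_2$ varies sinusoidally with mean $m_2\cos\alpha$ and amplitude $\sin\alpha\,(1-m_2^2)^{1/2}$. It has two simple zeros exactly when $\sin^2\alpha>\Pi$. Since $r''\neq0$ at the pulse center, these zeros are transverse intersections of $W^u$ with $\Fix\mathcal R$. They persist for small $\Omega$ and give the two solitons. If $\Pi\ne0$, the two circles are distinct and have two common points, so they cross at a nonzero angle. The tangent planes of $W^u$ and $W^s$ then share only the flow direction, and this remains true for small $\Omega$. For $\kappa\ne0$, condition (\ref{sf}) holds at small $\Omega$, and (F2) completes the proof of (C).

The condition $\sin^2\alpha>\Pi$ is a lower bound on the background amplitude, $a>\Omega\sqrt\Pi$. When the inequality is reversed, the two circles are disjoint, and $W^u$ misses $W^s$ after one pulse. The bound disappears at the integrable value, where $\Pi=0$.

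\medskip
\emph{Complexes for every $g\ne1$.} To reach normal dispersion, and the values of $g$ at which $\Pi$ vanishes, we use a point where all four eigenvalues are zero. Such points are governed by a fourth-order equation \cite{Io}, which we derive directly. Take $a=1$ and $d=0$. For each real $g$ there is a unique $k_*>0$ with
\begin{equation}\label{star}
g=k_*+1-\frac1{k_*}.
\end{equation}
Put $j=\sqrt{k_*}$ and $\kappa_*=(1-k_*)/j$. Then $\kappa_*\ne0$ precisely when $g\ne1$. At $(k,\kappa)=(k_*,\kappa_*)$, the matrix in Eq.~(\ref{lin}) is nonzero and nilpotent:
\[
A=4\kappa_*\begin{pmatrix}j&-j^2\\1&-j\end{pmatrix}.
\]
For general $k$ and $\kappa$,
\[
\tfrac14\tr A=2k-\kappa^2-g-1,\qquad \tfrac1{16}\det A=(k-g)(k-1)+\kappa^2.
\]
The Jacobian of these two functions with respect to $(k,\kappa^2)$ equals $2+\kappa_*^2$ at that point. So for any $\mu$ and small $\delta>0$, we can choose $(k,\kappa)$ within $O(\delta^2)$ of $(k_*,\kappa_*)$ so that
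\begin{equation}\label{unf}
\tr A=-\mu\delta^2,\qquad \det A=\delta^4.
\end{equation}

We eliminate $S_2=n'/(2r)$ and $S_1=(1-n^2-S_2^2)^{1/2}$ from Eq.~(\ref{red}) and expand:
\begin{equation}\label{quad}
\begin{aligned}
\rho''&=A_{11}\rho+A_{12}n+6(\kappa^2-g)\rho^2+12k\kappa\rho n+2k(1+2k)n^2+\cdots,\\
n''&=A_{21}\rho+A_{22}n-2\kappa\rho^2-4(k+2)\rho n+\cdots.
\end{aligned}
\end{equation}
The dots stand for terms of higher order and terms quadratic in $(\rho',n')$. Since $A_{21}\ne0$, the variables $(n,n',n'',n''')$ are local coordinates near $O$. In them the system is the reversible scalar equation
\[
n''''+\mu\delta^2n''+\delta^4n=\mathcal N(n,n',n'',n'''),
\]
where $\mathcal N$ is smooth in all variables and parameters and starts with quadratic terms.

We need only the coefficient $C$ of $n^2$ in $\mathcal N$ at $\delta=0$. On the line $n'=n''=n'''=0$ we have $\rho'=0$, $\rho=jn+O(n^2)$, and $\rho''=O(n^2)$. Differentiating the second equation of (\ref{quad}) twice gives $n''''=4\kappa_*(\rho-jn)''+O(n^3)$ on this line. The linear terms cancel in $(\rho-jn)''$. The quadratic terms contribute
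\[
[(12-4k_*-8k_*^2)+(10k_*+2k_*^2)]\,n^2,
\]
where we used $j\kappa_*=1-k_*$ and $gk_*=k_*^2+k_*-1$. Therefore
\begin{equation}
C=-24\kappa_*(k_*-2)(k_*+1),
\end{equation}
which is nonzero for $g\ne1,\frac52$. For these $g$, the substitution $n=\delta^4C^{-1}U(\delta\xi)$ yields
\begin{equation}\label{four}
U''''+\mu U''+U=U^2+O(\delta).
\end{equation}
The remainder is reversible, vanishes to second order at the origin, and is $O(\delta)$ in $C^1$ on bounded sets.

For $\mu\le-2$, Eq.~(\ref{four}) without the remainder has a unique homoclinic solution up to translation. This solution is even and positive, and its orbit is transverse \cite{AT,BCT}. Following Ref.~\cite{BCT}, we start at $\mu=-2$. By (F1), a symmetric transverse orbit persists for $\mu$ slightly above $-2$ and all small $\delta$. By Eq.~(\ref{unf}), the eigenvalues at $O$ are $\delta$ times the roots of $\lambda^4+\mu\lambda^2+1$. For such $\mu$ they form a complex quadruple, so (F2) gives complexes.

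The remaining value $g=\frac52$ is covered by (C), because $\sin(\pi/\sqrt g)\ne0$ there and we may take $\alpha=\pi/2$, $\kappa\ne0$. Finally, condition (\ref{sf}) is open, and so is the existence of a symmetric transverse orbit, by (F1). This proves (D).

It is worth noting the shape of the basic soliton in this last regime:
\[
|E|=1+\frac{k_*\,\delta^4\,U(\delta\xi)}{24(k_*-1)(k_*-2)(k_*+1)}+o(\delta^4),
\]
where $U$ is the homoclinic solution of the limiting equation. To leading order it is an antidark hump for $g<1$ and for $g>\frac52$, and a dark dip for $1<g<\frac52$.

\section{CONCLUSION}

In summary, we have shown that solitons on a plane wave in an erbium-doped fiber system do not depend on integrability. Multi-peak solitons exist for every Kerr coefficient, and the symmetric exponentially localized members of the exact family (\ref{exact}) continue to $g$ near $1$. Every $g\ne1$ admits infinitely many $N$-pulse bound states for each $N\ge2$, as well as periodic and chaotic trains. The existence conditions are explicit for weak doping and for short pulses.

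On the other hand, our results concern existence only, in the model without relaxation, and we have not estimated how small the small parameters must be. We have not treated the algebraically decaying W-shaped soliton of Ref.~\cite{Ren}. It would be interesting to determine the full existence region inside the domain (\ref{sf}), and to study the stability of these waves along the fiber.

\end{document}
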